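\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\Le}{\mathcal{L}_\epsilon}
\newcommand{\one}{\mathbf{1}}

\title{A direct proof of the singular value bound\\ for finite-time coherent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transport in a time-dependent flow is organised by regions that exchange little mass with their surroundings.
These \emph{coherent sets} are computed from singular vectors of a transfer operator.
The method rests on a theorem of Froyland: a mass-matched pair of two-set partitions has coherence at most $1+\sigma_2$, where $\sigma_2$ is the second singular value.
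We prove this theorem by one $2\times2$ calculation.
The proof uses no relaxed optimisation problem, no contraction estimate, and no information about the leading singular value or singular vector.
For Lipschitz maps with noise of radius $\epsilon$, the same device bounds the spectral gap by an explicit multiple of $\epsilon^2$.
\end{abstract}

\section{Introduction}

Ocean eddies and atmospheric vortices carry fluid over long distances while mixing only slowly with the fluid around them.
\emph{Geometric} methods look for the material boundaries of such structures \cite{Haller}.
\emph{Probabilistic} methods look for the regions themselves, using the spectrum of a transfer operator.
The latter were developed first for autonomous systems \cite{DJ,HS}, and then, in matrix form, for time-dependent systems observed over a finite time \cite{FSM}.

Froyland \cite{F13} gave the finite-time construction an operator-theoretic foundation.
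His main theorem \cite[Theorem 2]{F13} bounds the coherence of a pair of partitions by $1+\sigma_2$.
His proof relaxes the optimisation over sets to one over mean-zero functions.
It then uses the Schur test to show that the constants are leading singular vectors, and a minimax principle to identify the relaxed optimum with $\sigma_2$.
The account in \cite{DJM} takes the same route, and \cite{PKNK} treats several sets through a variational formula for sums of singular values.
The shortest earlier argument we know comes from information theory, where Witsenhausen \cite{W} bounded the agreement of two binary random variables in terms of the maximal correlation.
To reach $1+\sigma_2$, each of these arguments has to determine the top of the spectrum first.

That step can be omitted.
The functions that are constant on the two initial sets form a plane, and a plane contains a direction orthogonal to the leading singular vector, whatever that vector may be.
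It turns out that every direction in this plane gives the required inequality.
The dimension count is classical: it underlies the Courant--Fischer theorem and Haemers' interlacing method for quotient matrices \cite{Haemers}; see also \cite{BN}.
Our contribution is only to use it to shorten the proof of the coherence bound.

Section 2 records the dimension count.
Section 3 states and proves the theorem, and compares the proof with earlier ones.
Section 4 is a supplement on randomly perturbed maps, with short proofs that the spectral gap is positive and at most of order $\epsilon^2$.
The frame-invariance and regularity results of \cite{F13} do not depend on the coherence bound, and we do not revisit them.

\section{Singular Values of Compact Operators}

Let $\cL:\mathcal X\to\mathcal Y$ be a nonzero compact operator between real Hilbert spaces.
We define its singular values as in \cite{F13}.
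The spectral theorem for compact self-adjoint operators \cite[Theorem II.5.1]{Conway} gives a finite or infinite orthonormal sequence $u_1,u_2,\ldots$ and numbers $\sigma_1\ge\sigma_2\ge\cdots>0$ with
\begin{equation}\label{svd}
\cL^*\cL=\sum_l\sigma_l^2\,\langle\,\cdot\,,u_l\rangle\,u_l .
\end{equation}
If there is only one term, put $\sigma_2=0$.
This definition is all the spectral theory we use.

\begin{lemma}\label{plane}
Every two-dimensional subspace of $\mathcal X$ contains a unit vector $f$ with $\|\cL f\|\le\sigma_2$.
\end{lemma}

\begin{proof}
The subspace contains a unit vector $f\perp u_1$.
By (\ref{svd}) and Bessel's inequality,
$\|\cL f\|^2=\sum_{l\ge2}\sigma_l^2\langle f,u_l\rangle^2\le\sigma_2^2$.
\end{proof}

\section{Transfer Operators and Coherent Sets}

Let $(X,\mu)$ and $(Y,\nu)$ be probability spaces, describing the mass at the initial and final times.
The dynamics is given by an operator $\cL:L^2(X,\mu)\to L^2(Y,\nu)$ satisfying the standing hypothesis of \cite{F13}.

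\begin{assumption}\label{ass}
There is a kernel $0\le k\in L^2(\mu\times\nu)$ with $\cL f(y)=\int k(x,y)f(x)\,d\mu(x)$.
Moreover $\cL\one_X=\one_Y$ and $\cL^*\one_Y=\one_X$; that is, $k$ integrates to $1$ in each variable, for almost every value of the other.
\end{assumption}

Such an operator is compact, so $\sigma_2$ is defined.
Indeed, $k$ is an $L^2$ limit of linear combinations of indicators of measurable rectangles.
These give operators of finite rank, and by Cauchy--Schwarz the norm of an integral operator is at most the $L^2$ norm of its kernel.

\subsection{The coherence bound}

Call measurable partitions $\{X_1,X_2\}$ of $X$ and $\{Y_1,Y_2\}$ of $Y$ \emph{matched} if $\mu(X_i)=\nu(Y_i)=:p_i>0$ for $i=1,2$.
Their \emph{coherence} is
\[
\rho=\frac{\langle\cL\one_{X_1},\one_{Y_1}\rangle_\nu}{\mu(X_1)}
    +\frac{\langle\cL\one_{X_2},\one_{Y_2}\rangle_\nu}{\mu(X_2)} .
\]
The $i$th term is the fraction of the mass of $X_i$ that arrives in $Y_i$.

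\begin{theorem}[{\cite[Theorem 2]{F13}}]\label{main}
Under Assumption \ref{ass}, every matched pair of partitions satisfies $\rho\le1+\sigma_2$.
\end{theorem}

\begin{proof}
Since $\cL^*\one_Y=\one_X$ and $\cL\one_X=\one_Y$, the matrix with entries $\langle\cL\one_{X_i},\one_{Y_j}\rangle_\nu\ge0$ has row sums $p_1,p_2$ and column sums $p_1,p_2$.
So for some $q\ge0$ it equals
\[
\begin{pmatrix}p_1-q&q\\ q&p_2-q\end{pmatrix},
\qquad\text{and}\qquad
\rho=2-q\Bigl(\frac1{p_1}+\frac1{p_2}\Bigr).
\]
Lemma \ref{plane} gives a unit vector $f=a\one_{X_1}+b\one_{X_2}$ with $\|\cL f\|_\nu\le\sigma_2$.
Thus $p_1a^2+p_2b^2=1$, so $g=a\one_{Y_1}+b\one_{Y_2}$ is also a unit vector, and $(a-b)^2\le1/p_1+1/p_2$ by Cauchy--Schwarz.
Therefore
\[
\sigma_2\ \ge\ \langle\cL f,g\rangle_\nu
\ =\ 1-q(a-b)^2
\ \ge\ 1-q\Bigl(\frac1{p_1}+\frac1{p_2}\Bigr)
\ =\ \rho-1.\qedhere
\]
\end{proof}

Taking the supremum over matched pairs gives the inequality as displayed in \cite{F13}.
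It is stated there under the further assumption that $\sigma_1$ is simple, which we have not needed.

We now compare this with the earlier proofs.
Those of \cite{F13,DJM} show that $\rho-1\le R$ and then that $R=\sigma_2$, where
\[
R=\sup\bigl\{\langle\cL f,g\rangle_\nu:\ \|f\|_\mu\le1,\ \|g\|_\nu\le1,\
\langle f,\one_X\rangle_\mu=\langle g,\one_Y\rangle_\nu=0\bigr\}
\]
is the relaxed optimum, or maximal correlation.
The inequality $\rho-1\le R$ is the equal-mass case of Witsenhausen's bound \cite{W}.
One obtains it by centring and normalising the indicators, as in the expander mixing lemma (see \cite{Nik}), in a calculation about as long as the one above.
The identity $R=\sigma_2$ needs the Bessel estimate of Lemma \ref{plane} \emph{and} a proof that one may take $u_1=\one_X$.
The latter amounts to the bound $\|\cL\|\le1$ on all of $L^2(X,\mu)$.
The route through sums of singular values \cite{PKNK} gives $\rho\le\sigma_1+\sigma_2$, and needs the same bound to finish.
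None of these proofs is long, and the saving over the best of them is precisely this step: an estimate for the whole operator is replaced by the sign of the single number $q$.

\begin{remark}
The omitted step is not implicit in our proof, which still works when that step is false.
We used only compactness, $\cL\one_X=\one_Y$, $\cL^*\one_Y=\one_X$, and $q\ge0$.
Let $X=Y=\{1,2,3\}$ with uniform measure, let $X_1=Y_1=\{1,2\}$, and let $\cL$ be the signed matrix $I+ww^\top$ with $w=(1,-1,0)^\top$.
These four properties hold, with $q=0$, and the singular values are $3,1,1$.
The proof gives $\rho\le1+\sigma_2=2$, which is attained, whereas $1+R=\sigma_1+\sigma_2=4$.
\end{remark}

\subsection{The leading singular value}

For completeness we also prove the facts that Theorem \ref{main} bypasses, which make up \cite[Proposition 2]{F13}.
Expanding the square and using the two marginals of $k$ gives, for $f\in L^2(X,\mu)$ and $g\in L^2(Y,\nu)$,
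\begin{align}
\iint\bigl(f(x)-g(y)\bigr)^2k(x,y)\,d\mu\,d\nu
&=\|f\|_\mu^2-2\langle\cL f,g\rangle_\nu+\|g\|_\nu^2\notag\\
&=\|f\|_\mu^2-\|\cL f\|_\nu^2+\|g-\cL f\|_\nu^2 .\label{energy}
\end{align}
This is the usual least-squares identity for a conditional expectation.

\begin{proposition}\label{top}
Under Assumption \ref{ass}, $\sigma_1=1$, one may take $u_1=\one_X$, and $R=\sigma_2$.
If $\sigma_1$ is simple, the bound in Theorem \ref{main} is strictly less than $2$.
\end{proposition}

\begin{proof}
Putting $g=\cL f$ in (\ref{energy}) gives $\|\cL\|\le1$.
Since $\cL^*\cL\one_X=\one_X$, we have $\sigma_1=1$ and may take $u_1=\one_X$.
The estimate in the proof of Lemma \ref{plane} then gives $0\le R\le\sigma_2$.
If $\sigma_2>0$, equality is attained at $f=u_2$ and $g=\cL u_2/\sigma_2$; this $g$ has mean zero because $\cL^*\one_Y=\one_X$.
Finally, simplicity of $\sigma_1$ means that $\sigma_2<1$.
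\end{proof}

\section{Randomly Perturbed Maps}

Let $M\subset\mathbb R^d$ be compact and equal to the closure of its interior, so that its nonempty relatively open subsets have positive Lebesgue measure $\ell$.
Let $T:M\to M$ be continuous, and let $\mu$ be a Borel probability measure with support $X\subset M$.
The noise is a bounded Borel kernel $\alpha_\epsilon\ge0$ on $M\times M$ such that
\[
\int_M\alpha_\epsilon(x,z)\,dz=1,
\qquad
\alpha_\epsilon(x,z)>0\iff|x-z|<\epsilon .
\]
For example, $\alpha_\epsilon(x,\cdot)$ may be the uniform density on $B_\epsilon(x)\cap M$.
This is the kernel of \cite{F13}, renormalised near the boundary.

Following \cite{F13}, we apply noise, then $T$, then noise again.
The transition density and the final mass density are
\[
r(x,y)=\int_M\alpha_\epsilon(x,z)\,\alpha_\epsilon(Tz,y)\,dz,
\qquad
h(y)=\int_Xr(x,y)\,d\mu(x).
\]
Put $Y=\{h>0\}$ and $d\nu=h\,d\ell$.
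Let $\Le$ be the operator with kernel $k=r/h$, and let $\sigma_{2,\epsilon}$ be its second singular value.

We check Assumption \ref{ass}.
By definition $\int k\,d\mu=1$.
Also $\int_Mr(x,y)\,dy=1$, and $r=0$ almost everywhere on $X\times(M\setminus Y)$, so $\int k\,d\nu=1$ for $\mu$-almost every $x$.
Finally $r\le\sup\alpha_\epsilon$, whence
\[
\iint k^2\,d\mu\,d\nu=\int_Y\frac1{h(y)}\int_Xr(x,y)^2\,d\mu(x)\,dy
\le\ell(M)\sup\alpha_\epsilon<\infty .
\]
The measure $k\,d\mu\,d\nu$ in (\ref{energy}) is now $r\,d\mu\,d\ell$.

\subsection{Existence of a spectral gap}

\begin{proposition}\label{simple}
If $X$ is connected, then $\sigma_{2,\epsilon}<1$.
\end{proposition}

\begin{proof}
It suffices to show that $\|\Le f\|_\nu=\|f\|_\mu$ forces $f$ to be constant.
Let $g=\Le f$, extended by zero to $M$.
By (\ref{energy}), $f(x)=g(y)$ for $(\mu\times\ell)$-almost every $(x,y)$ with $r(x,y)>0$.

Fix $x_0\in X$, and let $x\in X\cap B_\epsilon(x_0)$ and $y\in M\cap B_\epsilon(Tx_0)$.
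The integrand defining $r(x,y)$ is positive for all $z\in M$ near $x_0$, so $r(x,y)>0$.
By Fubini's theorem, $f$ equals a constant $c(x_0)$ $\mu$-almost everywhere on $B_\epsilon(x_0)$.
If $x_1\in X$ and $|x_1-x_0|<\epsilon$, then $B_\epsilon(x_0)\cap B_\epsilon(x_1)$ has positive $\mu$-measure, so $c(x_1)=c(x_0)$.
Hence $c$ is constant on the connected set $X$.
Finitely many of these balls cover $X$, so $f$ is constant almost everywhere.
\end{proof}

The corresponding statement in \cite[Proposition 3]{F13} concerns diffeomorphisms and is derived from an asymptotic stability theorem for Markov operators.
Connectedness is not listed there, but some such hypothesis is needed.
If $X=M$ consists of two closed balls more than $\epsilon$ apart and $T$ is the identity, these balls give $\rho=2$, and so $\sigma_{2,\epsilon}=1$.

\subsection{Dependence of the gap on $\epsilon$}

In \cite[Corollary 4]{F13}, the coherence bound is combined with volume estimates for boundary layers to give $1-\sigma_{2,\epsilon}=O(\epsilon)$.
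Applying Lemma \ref{plane} to a different plane is quicker and gives more.

\begin{proposition}\label{gap}
Suppose that $T$ has Lipschitz constant $K$.
Let $\phi$ be a coordinate function on $\mathbb R^d$ such that $\phi\circ T$ has variance $v>0$ under $\mu$.
Then for every $\epsilon>0$,
\[
1-\sigma_{2,\epsilon}\ \le\ 1-\sigma_{2,\epsilon}^2\ \le\ \frac{(1+K)^2}{v}\,\epsilon^2 .
\]
\end{proposition}

\begin{proof}
The first inequality holds because $0\le\sigma_{2,\epsilon}\le1$.
As $v>0$, the functions $\one_X$ and $\phi\circ T$ span a plane.
Lemma \ref{plane} gives a unit vector $f=a+b\,\phi\circ T$ with $\|\Le f\|_\nu\le\sigma_{2,\epsilon}$.
Its variance $b^2v$ is at most $1$.
Put $g=a+b\phi$.
If $r(x,y)>0$, some $z\in M$ has $|x-z|<\epsilon$ and $|Tz-y|<\epsilon$, so $|Tx-y|\le(1+K)\epsilon$.
By (\ref{energy}),
\[
1-\sigma_{2,\epsilon}^2
\le\iint\bigl(f(x)-g(y)\bigr)^2k\,d\mu\,d\nu
\le b^2(1+K)^2\epsilon^2
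\le\frac{(1+K)^2}{v}\,\epsilon^2.\qedhere
\]
\end{proof}

A suitable $\phi$ exists unless $T$ is constant $\mu$-almost everywhere.
In particular, the proposition applies when $T$ is a diffeomorphism and $\mu$ has a density, as in \cite{F13}.
The exponent $2$ is the expected one.
For volume-preserving $T$, Froyland \cite{F15} showed that $\epsilon^{-2}(\Le^*\Le-I)$, applied to smooth functions, converges at interior points to a multiple of the dynamic Laplacian.
Karrasch and Schilling \cite{KS} obtained the corresponding singular value asymptotics for the advection-diffusion equation.

\end{document}
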